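# A short proof of the convergence law for random expansions of bounded-degree structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koponen proved that, in random expansions of bounded-degree structures, a large class of formulas with aggregation functions are asymptotically local and satisfy a convergence law. We give one short proof of both of her main theorems. The only outside result used is McDiarmid's inequality. Read literally, the second theorem fails in three boundary cases. We give counterexamples and prove it with those cases repaired.

## 1. Introduction

Logical convergence laws begin with Glebskii et al. [4] and Fagin [3]. Lynch [11] treated random expansions of fixed structures, and Jaeger [5] treated relational Bayesian networks. Koponen and Weitkämper [8, 9] eliminated aggregation functions over an unstructured domain, and isolated a general elimination theorem [10]. There are related results for trees of bounded height [7] and for binomial random graphs [1, 2].

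For base structures of bounded degree, the best known results are Theorems 12.6 and 12.19 of Koponen [6]. Hers is the only proof I know. It develops a dimension theory of closure types and runs a simultaneous induction on three statements. It then extends a "balance" property through a long chain of cases, with two further inductions on dimension, and finally applies [10].

**What is new** is the proof, which rests on two observations.

1. We can leave the random relations near the parameters untouched and integrate out the rest, one relation at a time. This preserves locality (Lemma 2).
2. The range of an aggregation is almost a Cartesian product (Lemma 3). So an atom away from the parameters affects only a tiny fraction of the range, and one concentration estimate covers all dimensions.

No result of [6] or [10] is used. The framework is Koponen's, including rare vertices, closures, and the idea of splitting a type into bounded and unbounded parts. Conditioning on earlier relations and taking a union bound over parameters are standard in this area.

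Part (A) of our theorem is her Theorem 12.6. Part (B) is her Theorem 12.19 with three repairs, and Section 8 shows that omitting any one of them makes the statement false.

## 2. The theorem

### Base structures

Let $\tau$ be a finite relational signature. Let $(\mathcal B_n)$ be finite $\tau$-structures whose Gaifman graphs have uniformly bounded degree, with $|B_n|$ bounded by a polynomial in $n$. Distances are always measured in the Gaifman graph of $\mathcal B_n$. Write $N_r(X)$ for the set of vertices within distance $r$ of $X$.

The *$r$-neighbourhood type* of a tuple $\bar b$ is the isomorphism type $q$ of $(\mathcal B_n{\restriction}N_r(\bar b),\bar b)$. Write $q(\mathcal B_n)$ for the set of tuples of type $q$. Call $q$ *bounded* if $\sup_n|q(\mathcal B_n)|<\infty$, and *connected* if its Gaifman graph is connected. We use two hypotheses.

- **(G)** Every unbounded neighbourhood type $q$ of a single vertex satisfies $|q(\mathcal B_n)|/\log n\to\infty$.
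- **(R)** For every unbounded connected $\lambda$-neighbourhood type $q$ and every $s\ge\lambda$, the distribution of the $s$-neighbourhood type of a uniformly random member of $q(\mathcal B_n)$ converges.

Hypothesis (G) is part of Assumption 5.11 of [6], and (R) is Assumption 12.9 (see Section 8).

### Local functions

A vertex is *$r$-rare* if its $r$-neighbourhood type is bounded. The set $D_r$ of these vertices has size $O(1)$, and $D_r\subseteq D_{r+1}$. Put $C_r(\bar a)=N_r(\bar a\cup D_r)$.

In an expansion $\mathcal A$ of $\mathcal B_n$ to a fixed finite relational signature, the *$r$-closure* of $\bar a$ is
$$(\mathcal A{\restriction}C_r(\bar a),\ \bar a,\ D_r).$$
Its isomorphism type is the *$r$-type* $\operatorname{tp}_r(\bar a)$. For $\mathcal A=\mathcal B_n$ we call it the *base $r$-type*. Given $r$ and $|\bar a|$, there are finitely many types.

A function $f(\mathcal A,\bar a)\in[0,1]$ is *$r$-local* if it depends only on $\operatorname{tp}_r(\bar a)$, and not on $n$. It is *local* if it is $r$-local for some $r$. Local functions have finite range. Each is the value of a formula $\bigwedge_t(t(\bar x)\to c_t)$, where $t$ runs over types and $c_t\in[0,1]$. These are the *basic formulas* of [6].

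### Formulas and networks

Formulas of $PLA^*$ take values in $[0,1]$. They are built from constants and atomic formulas by continuous connectives $[0,1]^k\to[0,1]$ and by *aggregations*
$$F(\varphi_1,\dots,\varphi_k:\bar y:\chi_1,\dots,\chi_k).\tag{1}$$
Here $\bar y$ is nonempty, and $F$ maps $k$ nonempty finite lists from $[0,1]$ to $[0,1]$, ignoring the order within each list. The value of (1) at $\bar a$ is $F$ applied to the lists
$$\big(\varphi_i(\bar a\bar b):\bar b\in\chi_i(\bar a)\big),\qquad\text{where }\chi_i(\bar a)=\{\bar b:\chi_i(\bar a\bar b)=1\}.$$
The value is $0$ if some list is empty.

A *network* consists of new relation symbols $R_1,\dots,R_\ell$ and formulas $\theta_i$ over $\tau\cup\{R_1,\dots,R_{i-1}\}$. It defines a random expansion $\mathcal A_n$ of $\mathcal B_n$: given $R_1,\dots,R_{i-1}$, each *atom* $R_i(\bar e)$ is true independently with probability $\theta_i(\bar e)$. This is the model of [6], with its acyclic graph sorted topologically.

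Unless another structure is shown, everything is evaluated in $\mathcal A_n$. Write $X\approx Y$ if $\max_{\bar a}|X(\bar a)-Y(\bar a)|\to0$ in probability. This is *asymptotic equivalence*. "Whp" means with probability tending to $1$.

### Conditions

For a base type $p(\bar x,\bar y)$, let $p(\bar a)$ be the set of $\bar b$ such that $\bar a\bar b$ has base type $p$. Call $p$ *bounded* if $\sup_{n,\bar a}|p(\bar a)|<\infty$. Call it *strongly unbounded* if its restriction to $\bar x\bar y'$ is unbounded for every nonempty subtuple $\bar y'$ of $\bar y$.

A *$\lambda$-condition* is a $\{0,1\}$-valued $\lambda$-local formula $\chi(\bar x,\bar y)$ that implies a single base $\lambda$-type $p$. It is bounded, or strongly unbounded, if $p$ is. It is *positive* if $p$ is realized for infinitely many $n$ and, for some $\alpha>0$, whp every $\bar a$ satisfies
$$\chi(\bar a)=\emptyset\quad\text{or}\quad|\chi(\bar a)|\ge\alpha|p(\bar a)|.\tag{2}$$

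The closure types of [6], complete or not, are conditions. Strong unboundedness in [6] implies ours. So does positivity: take $\alpha$ below the finitely many positive limiting proportions in [6, Definition 12.1].

### Continuity

A *profile* consists of a length $L\in\{1,2,\dots,\infty\}$, a finite set $V\subset[0,1]$, and probability weights on $V$, with zero weights allowed. A sequence of lists *tends to* this profile if:

- the lengths tend to $L$;
- the largest distance from an entry to $V$ tends to $0$;
- for each $\gamma\in V$, the proportion of entries whose nearest point in $V$ is $\gamma$ tends to the weight of $\gamma$.

For $J\subseteq\{1,\dots,k\}$, call $F$ *$J$-continuous* if its value converges whenever its $k$ arguments tend to profiles whose lengths $L_i$ are finite exactly for $i\in J$. *Continuous* means $\emptyset$-continuous. *Admissible* means the same for profiles with positive weights only.

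The definitions in [6] compare two such sequences with strictly increasing lengths. They imply ours, since otherwise we could thin two subsequences on which $F$ has different limits.

### Statement

Consider three kinds of aggregation (1).

- **(A)** Every $\chi_i$ is a positive, strongly unbounded $0$-condition, and $F$ is continuous.
- **(B1)** All $\varphi_i$ and $\chi_i$ take finitely many values. For some $\rho$, the tuples in $\chi_i(\bar a)$ always have their entries in $C_\rho(\bar a)$. The function $F$ is arbitrary.
- **(B2)** Every $\chi_i$ is a positive condition, of any radius, and $F$ is $J$-continuous for $J=\{i:\chi_i\text{ is bounded}\}$.

Let $\mathcal L_A$ be generated from the $0$-local formulas by continuous connectives and aggregations (A). Let $\mathcal L_B$ be generated from the local formulas by continuous connectives and aggregations (B1) and (B2). Constants and atomic formulas are $0$-local.

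**Theorem.** *Assume (G) and one of the following.*

- *(A) The formula $\varphi$ and all $\theta_i$ belong to $\mathcal L_A$.*
- *(B) Hypothesis (R) holds, and $\varphi$ and all $\theta_i$ belong to $\mathcal L_B$.*

*Then there is $\xi$, equal to $0$ in case (A), such that:*

*(i) $\varphi\approx g$ for a $\xi$-local function $g$.*

*(ii) For each value $\gamma$ of $g$ and each base $\xi$-type $p$ there is $\beta_\gamma(p)$ such that, for every sufficiently small $\varepsilon>0$,*
$$\mathbb P\big(|\varphi(\bar a)-\gamma|\le\varepsilon\big)=\beta_\gamma(p)+o(1),$$
*uniformly over $\bar a$ of base type $p$.*

## 3. Locality

**Lemma 1.** *An isomorphism $\pi$ between the $(r+s)$-closures of $\bar a$ and $\bar a'$ maps $C_r(\bar a)$ onto $C_r(\bar a')$. For every tuple $\bar c$ from $C_r(\bar a)$, it restricts to an isomorphism between the $s$-closures of $\bar c$ and $\pi\bar c$.*

*Proof.* If a tuple of a $\tau$-relation has an entry at distance less than $t$ from $X$, then it lies within $N_t(X)$. So $N_t(X)$ can be computed in any induced substructure that contains it. Hence, for $t\le r+s$, the map $\pi$ preserves the $t$-neighbourhood types of the members of $D_{r+s}$, and therefore preserves $D_t$. Both claims follow, since $C_s(\bar c)\subseteq C_{r+s}(\bar a)$. ∎

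In particular, $s$-local functions are $(r+s)$-local, and aggregating $s$-local functions over tuples from $C_r(\bar a)$ gives an $(r+s)$-local function of $\bar a$.

## 4. Integrating out the random relations

In Sections 4 and 5 we assume (G) and the following, which will be our induction hypothesis.

- **(H)** For some $\kappa$ and every $i$, we have $\theta_i\approx g_i$, where $g_i$ is $\kappa$-local and ignores $R_i,\dots,R_\ell$.

The network is *exact* if $\theta_i=g_i$ for all $i$. Statements about exact networks are needed only in Section 7.

**McDiarmid's inequality** [12]. If $X$ is a function of finitely many independent variables, and changing the $j$th variable changes $X$ by at most $d_j$, then
$$\mathbb P(|X-\mathbb EX|>\varepsilon)\le2\exp\Big(-2\varepsilon^2\Big/\sum_j d_j^2\Big).$$

Regard a set $Z\subseteq B_n$ as an extra unary relation. An atom $R_i(\bar e)$ is *inside $Z$* if all entries of $\bar e$ lie in $Z$.

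**Lemma 2.** *Let $f(\mathcal A,\bar c)$ be $r$-local and let $s\ge r+\ell\kappa$. There is an $s$-local function $\hat f(\mathcal A,Z,\bar c)$ that ignores all atoms not inside $Z$ and has the following properties.*

*(a) Uniformly in $\bar c$, we have $\mathbb Ef(\bar c)=\hat f(\emptyset,\bar c)+o(1)$. The main term depends only on the base $s$-type of $\bar c$.*

*(b) For each $n$, take polynomially many nonrandom pairs $(Z,S)$, where $|Z|=O(1)$ and $S$ is a nonempty set of tuples. Suppose each vertex outside $Z$ lies in $C_s(\bar c)$ for at most a fraction $\eta_n=o(1/\log n)$ of the $\bar c\in S$. Then, uniformly over the pairs,*
$$\operatorname*{avg}_{\bar c\in S}f(\bar c)\approx\operatorname*{avg}_{\bar c\in S}\hat f(Z,\bar c).$$

*(c) If the network is exact, then almost surely $\hat f(Z,\bar c)=0$ implies $f(\bar c)=0$.*

*Proof.* Put $f_\ell=f$. For $i=\ell,\dots,1$ define
$$f_{i-1}(\mathcal A,Z,\bar c)=\mathbb E\,f_i(\mathcal A',Z,\bar c),$$
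where $\mathcal A'$ is obtained from $\mathcal A$ by redrawing each atom $R_i(\bar e)$ not inside $Z$, independently, with probability $g_i(\mathcal A,\bar e)$.

If $f_i$ is $t$-local, only the atoms inside $C_t(\bar c)$ matter, so $f_{i-1}$ is $(t+\kappa)$-local by Lemma 1. By downward induction, $f_{i-1}$ ignores the atoms of $R_i,\dots,R_\ell$ not inside $Z$. Set $\hat f=f_0$.

(b) Put $X_i=\operatorname{avg}_{\bar c\in S}f_i(\mathcal A_n,Z,\bar c)$. It suffices to show $X_i\approx X_{i-1}$ for each $i$. Condition on $R_1,\dots,R_{i-1}$. This fixes $\delta=\max_{\bar e}|\theta_i(\bar e)-g_i(\bar e)|$.

Let $w$ be one of the $O(1)$ truth assignments to the atoms of $R_i,\dots,R_\ell$ inside $Z$. Define $X_i^w$ and $X_{i-1}^w$ by overwriting these atoms with $w$ before evaluating. We do not condition on their values. Then $X_{i-1}^w$ is a constant, and $X_i^w$ is a function of the independent atoms $R_i(\bar e)$ not inside $Z$.

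Each term of $X_i^w$ reads only the atoms inside $C_s(\bar c)$, of which there are at most $K=O(1)$. If they had probabilities $g_i$ instead of $\theta_i$, the mean of $X_i^w$ would be exactly $X_{i-1}^w$. Coupling the two choices atom by atom gives
$$\big|\mathbb E[X_i^w\mid R_1,\dots,R_{i-1}]-X_{i-1}^w\big|\le K\delta.\tag{3}$$

For an atom $R_i(\bar e)$ not inside $Z$, let $d_{\bar e}$ be the fraction of terms that read it. Then $d_{\bar e}\le\eta_n$ and $\sum d_{\bar e}\le K$, so $\sum d_{\bar e}^2\le K\eta_n$. McDiarmid's inequality gives
$$\mathbb P\big(|X_i^w-X_{i-1}^w|>K\delta+\varepsilon\big)\le2e^{-2\varepsilon^2/(K\eta_n)}=n^{-\omega(1)}.$$
Take a union bound over all pairs $(Z,S)$ and all $w$. This covers the assignment that actually occurs. Since $\delta\to0$ in probability, (b) follows.

(a) Inequality (3) did not use $\eta_n$. Apply it with $Z=\emptyset$ and $S=\{\bar c\}$, take expectations, and sum over $i$. We have $\mathbb E\delta\to0$ because $\delta\le1$.

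(c) Suppose the network is exact and $\mathcal A$ has positive probability. Then each redrawing returns $\mathcal A$ itself with positive probability. So $f_i>0$ implies $f_{i-1}>0$ at $(\mathcal A,Z,\bar c)$. ∎

## 5. Averaging over a base type

**Lemma 3.** *After reordering $\bar y$ as $\bar y_0\bar y_1\dots\bar y_d$, with $d\ge0$ and $\bar y_0$ possibly empty, a base $\lambda$-type $p(\bar x,\bar y)$ is the disjoint union of:*

- *a base $\lambda$-type $p_0(\bar x,\bar y_0)$ such that, for some $\rho$, the tuples in $p_0(\bar a)$ always have their entries in $C_\rho(\bar a)$;*
- *connected $\lambda$-neighbourhood types $q_1(\bar y_1),\dots,q_d(\bar y_d)$ with $|q_j(\mathcal B_n)|/\log n\to\infty$.*

*Proof.* Let $P$ be a closure of type $p$, and put $\rho=|P|+\lambda$. Each connected component of $P$ is the $\lambda$-neighbourhood of the points of $\bar x$, $\bar y$ and $D_\lambda$ that it contains. So a component avoiding $\bar x$ and $D_\lambda$ defines a connected neighbourhood type $q$ of a subtuple of $\bar y$.

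Call such a component *free* if, for some $n$, some tuple in $q(\mathcal B_n)$ has an entry $v$ that is not $\rho$-rare. That tuple lies within distance $|P|$ of $v$. Hence every vertex with the same $\rho$-neighbourhood type as $v$ is also an entry of a tuple of type $q$. By (G), $|q(\mathcal B_n)|/\log n\to\infty$.

Let $q_1,\dots,q_d$ be the free components and let $p_0$ be the rest. An entry of a tuple in $p_0(\bar a)$ is either within distance $|P|$ of $\bar a\cup D_\lambda$, or is $\rho$-rare. In both cases it lies in $C_\rho(\bar a)$. ∎

Put
$$Q=q_1(\mathcal B_n)\times\dots\times q_d(\mathcal B_n),\qquad m_n=\min\{n,|q_1(\mathcal B_n)|,\dots,|q_d(\mathcal B_n)|\},$$
so that $m_n/\log n\to\infty$. If $d=0$, then $Q$ consists of the empty tuple.

Fix $s$, and let $\bar c=\bar c_1\dots\bar c_d$ be uniform in $Q$. Since $q_j$ is connected and degrees are bounded, each vertex is an entry of $O(1)$ tuples of type $q_j$. So, uniformly over vertices $v$,
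$$\mathbb P\big(v\in N_{s+1}(\bar c_j)\big)=O(1/m_n).\tag{4}$$

Call $\bar c$ *$s$-separated from $\bar u$* if $\mathcal B_n{\restriction}C_s(\bar u\bar c)$ is the disjoint union of the structures induced on $C_s(\bar u),N_s(\bar c_1),\dots,N_s(\bar c_d)$. If this fails, then some $N_{s+1}(\bar c_j)$ meets $C_s(\bar u\bar c_1\dots\bar c_{j-1})$. The latter set has size $O(1)$ and is independent of $\bar c_j$. By (4), separation fails with probability $O(1/m_n)$, uniformly in $\bar u$.

Now $p(\bar a)$ consists exactly of those $\bar b_0\bar c\in p_0(\bar a)\times Q$ for which $\bar c$ is $\lambda$-separated from $\bar a\bar b_0$. Therefore
$$p(\bar a)\text{ is all but an }O(1/m_n)\text{ fraction of }p_0(\bar a)\times Q.\tag{5}$$

Below, an average over the empty set is $0$.

**Proposition 4.** *Let $p(\bar x,\bar y)$ be a base $\lambda$-type, let $f$ be $r$-local, and put $s=\max(\lambda,r+\ell\kappa)$. If (R) holds or $s=\lambda$, then there is a local function $f^*$ with*
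$$\operatorname*{avg}_{\bar b\in p(\bar a)}f(\bar a\bar b)\approx f^*(\bar a).$$
*If $p$ is strongly unbounded, then $f^*$ is $s$-local. If the network is exact and $s=\lambda$, then almost surely $f^*(\bar a)=0$ implies $f(\bar a\bar b)=0$ for all $\bar b\in p(\bar a)$.*

*Proof.* For each tuple $\bar u=\bar a\bar b_0$ take $Z=C_s(\bar u)$ and $S=\{\bar u\}\times Q$. By (4), Lemma 2(b) applies with $\eta_n=O(1/m_n)$. Thus
$$\operatorname*{avg}_{\bar c\in Q}f(\bar u\bar c)\approx\operatorname*{avg}_{\bar c\in Q}\hat f(Z,\bar u\bar c).$$

Suppose $\bar c$ is $s$-separated from $\bar u$. Erase the atoms not inside $Z$, which $\hat f$ ignores. The $s$-closure of $\bar u\bar c$ then becomes the disjoint union of the $s$-closure of $\bar u$ and the base neighbourhoods of the $\bar c_j$. So
$$\hat f(Z,\bar u\bar c)=H(\operatorname{tp}_s(\bar u),t_1,\dots,t_d),$$
where $t_j$ is the $s$-neighbourhood type of $\bar c_j$ and $H$ is a fixed function on a finite set. Put $H=0$ on arguments that never arise in this way.

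For uniform $\bar c\in Q$ the $t_j$ are independent. Their distributions converge, either by (R) or because $s=\lambda$ forces $t_j=q_j$. Let $h(\bar u)$ be the mean of $H(\operatorname{tp}_s(\bar u),\cdot)$ under the product of the limit distributions. Then $h$ is $s$-local. Since almost all $\bar c$ are separated, $\operatorname{avg}_{\bar c\in Q}f(\bar u\bar c)\approx h(\bar u)$. By (5) we may take
$$f^*(\bar a)=\operatorname*{avg}_{\bar b_0\in p_0(\bar a)}h(\bar a\bar b_0),$$
which is $(\rho+s)$-local by Lemma 1.

If $p$ is strongly unbounded, then $\bar y_0$ is empty because $p_0$ is bounded. So $f^*$ is $s$-local.

Finally, if $s=\lambda$, then $\hat f(Z,\bar a\bar b_0\bar c)=h(\bar a\bar b_0)$ for every $\bar b_0\bar c\in p(\bar a)$. The last claim now follows from Lemma 2(c). ∎

## 6. Proof of the theorem

We prove (i) by induction on $\ell$. The reduct of $\mathcal A_n$ to $\tau\cup\{R_1,\dots,R_{i-1}\}$ is generated by the shorter network $\theta_1,\dots,\theta_{i-1}$. Applying the induction hypothesis to each $\theta_i$ gives (H), with $\kappa=0$ in case (A). For $\ell=0$, (H) is vacuous.

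Now induct on $\varphi$. Local formulas need no argument. Connectives preserve $r$-locality, and they preserve $\approx$ by uniform continuity. So let $\varphi$ be the aggregation (1), with $\varphi_i\approx\psi_i$ for local functions $\psi_i$.

**Aggregations (B1).** By induction, the $\chi_i$ are also asymptotically equivalent to local functions. Two asymptotically equivalent functions with finite ranges agree everywhere whp. So replace all $\varphi_i$ and $\chi_i$ by their local equivalents, and let $\bar y$ range only over tuples from $C_\rho(\bar a)$. The result equals $\varphi$ whp, and it is local by Lemma 1.

**Aggregations (A) and (B2).** Let $p_i$ be the base type of $\chi_i$, and let $V_i$ be the range of $\psi_i$. For $\gamma\in V_i$, apply Proposition 4 to $f_{i,\gamma}=\chi_i\cdot\mathbf 1[\psi_i=\gamma]$. With $0/0=0$, this gives
$$\frac{|\{\bar b\in\chi_i(\bar a):\psi_i(\bar a\bar b)=\gamma\}|}{|p_i(\bar a)|}\approx f^*_{i,\gamma}(\bar a).\tag{6}$$

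By Lemma 3 and (5), each $\chi_i$ is of one of two kinds.

- If $d=0$ for $p_i$, then $\chi_i$ is bounded. By Lemma 1, $|\chi_i(\bar a)|$ is determined by a type of $\bar a$ of some fixed radius.
- If $d\ge1$, then the sizes of the nonempty sets $p_i(\bar a)$ tend to infinity uniformly. Since $p_i$ is realized for infinitely many $n$, $\chi_i$ is unbounded.

Choose $\xi$ so that $\operatorname{tp}_\xi(\bar a)$ determines all $f^*_{i,\gamma}(\bar a)$, and also $|\chi_i(\bar a)|$ for each bounded $\chi_i$. In case (A) we have $r=\kappa=\lambda=s=0$ and every $p_i$ is strongly unbounded. So (R) is not used, and $\xi=0$ works.

Choose $\varepsilon_n\to0$ and sets $\mathbf G_n$ of expansions of $\mathcal B_n$, of probability tending to $1$, on which (2) holds for every $\chi_i$, and on which (6) and $\varphi_i\approx\psi_i$ have error at most $\varepsilon_n$.

Fix a $\xi$-type $t$. Consider any sequence of pairs $(\mathcal A,\bar a)$ with $\mathcal A\in\mathbf G_n$, $n\to\infty$ and $\operatorname{tp}_\xi(\bar a)=t$. We claim that $\varphi(\bar a)$ converges along it. The numbers $\alpha_{i,\gamma}=f^*_{i,\gamma}(\bar a)$ are constant along the sequence, and by (6),
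$$|\chi_i(\bar a)|/|p_i(\bar a)|\to\alpha_i:=\sum_\gamma\alpha_{i,\gamma}.$$

- If some $\alpha_i=0$, then (2) forces $\chi_i(\bar a)=\emptyset$ eventually. So $\varphi(\bar a)$ is eventually $0$.
- Otherwise the $i$th list tends to the profile on $V_i$ with weights $\alpha_{i,\gamma}/\alpha_i$. Its length is constant if $\chi_i$ is bounded, and tends to infinity if not. The continuity hypothesis on $F$ gives convergence.

Interleaving two such sequences shows that the limit depends only on $t$. Let $g$ take this value on $t$, or $0$ if there is no such sequence. Then $|\varphi-g|\to0$ uniformly on $\mathbf G_n$, since a sequence of counterexamples would have a subsequence of constant type. This proves (i).

**Part (ii).** Suppose $\varphi\approx g$ with $g$ being $r$-local, and put $\xi=r+\ell\kappa$. Then $g$ is also $\xi$-local, and $\xi=0$ in case (A). Lemma 2(a), applied to $\mathbf 1[g=\gamma]$, gives
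$$\mathbb P(g(\bar a)=\gamma)=\beta_\gamma(p)+o(1),$$
where $p$ is the base $\xi$-type of $\bar a$. Let $\varepsilon$ be smaller than every gap between values of $g$. Then whp, for all $\bar a$, we have $|\varphi(\bar a)-\gamma|\le\varepsilon$ exactly when $g(\bar a)=\gamma$. ∎

## 7. Admissible functions and first-order logic

Part (a) below is Corollary 12.7 of [6].

**Corollary.** *Assume (G).*

*(a) If every $\theta_i$ is aggregation-free, then case (A) holds with "admissible" in place of "continuous".*

*(b) If every $\theta_i$ is local, then (i) and (ii) hold for all formulas built from local formulas by continuous connectives and $\max(\,\cdot:\bar y:1)$. This includes all first-order formulas.*

*Proof.* In both cases the network is exact. Only the aggregation step changes.

(a) Let $\mathbf G_n$ contain only structures of positive probability. If $\alpha_{i,\gamma}=0$, then by Proposition 4 no $\bar b\in\chi_i(\bar a)$ has $\psi_i(\bar a\bar b)=\gamma$. So we may delete $\gamma$ from the profile, and all remaining weights are positive.

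(b) Maxima preserve $\approx$, so it suffices to consider the maximum of an $r$-local $\psi$. For each value $\gamma$ and each base $(r+\ell\kappa)$-type $p$, apply Proposition 4 to $f=\mathbf 1[\psi=\gamma]$. Here $s=\lambda$, and $f^*$ has finite range. So whp, for all $\bar a$, the value $\gamma$ is attained on $p(\bar a)$ exactly when $f^*(\bar a)>0$. Hence the maximum equals a local function whp. ∎

## 8. Comparison with the printed statements

We read [6] with two minor conventions. In (ii), $\varepsilon$ is small enough to separate the limit values. For sentences, basic formulas may use closure types of the empty tuple [6, Remark 5.21], since a sentence can ask whether a rare vertex lies in a random relation.

With these conventions, case (A) contains Theorem 12.6. Case (B) contains Theorem 12.19 except at the following three points, where the literal statement is false.

**1. The meaning of "connected".** Assumption 12.9 requires the convergence in (R) for types whose distinguished points are linked by steps of length at most $2\lambda$. Lemma 5.10 of [6] identifies this with connectedness, which is the notion we use. But two balls whose centres are at distance $2\lambda+1$ can also be joined by an edge, and this matters.

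Let $\mathcal B_n$ be the graph consisting of $n^2$ isolated vertices, $n$ disjoint triangles, and $n$ or $2n$ isolated edges according to the parity of $n$. Assumption 5.11 holds and there are no rare vertices. The literal Assumption 12.9 also holds. For $\lambda=0$ it concerns a single vertex, and almost all vertices are isolated. For $\lambda\ge1$ the type already determines the whole component.

Let $\chi(y_1,y_2)$ be the base $0$-type of an edge, and let $\operatorname{am}$ be the arithmetic mean. The sentence
$$\operatorname{am}\Big(\max\big(E(y_1,z)\wedge E(y_2,z):z:E(y_1,z)\big):y_1y_2:\chi\Big)$$
is the proportion of edges that lie in triangles. It alternates between $3/4$ and $3/5$.

Our proof uses (R) only for the components $q_j$ of the conditions that occur. So the literal assumption suffices whenever the distinguished points of each $q_j$ are linked by steps of length at most $2\lambda$.

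**2. Conditions in (B1).** In [6], only the $\varphi_i$ are explicitly required to take finitely many values.

Take $\tau=\emptyset$, $|B_n|=n$, and a unary $R$ of probability $1/2$. Put $\mu=\operatorname{am}(R(y):y:y=y)$. With $\wedge$ denoting minimum,
$$\max\big(x=x:z:(z=x)\wedge\min(1,2\mu)\big)=\mathbf 1[\mu\ge1/2].$$
This value is the same for all $x$, and it equals each of $0$ and $1$ with probability tending to $1/2$. A local function of $x$ depends only on $R(x)$, and whp both truth values of $R(x)$ occur. So (i) fails.

**3. Bounded conditions in (B2).** When all $\chi_i$ are unbounded, our hypothesis on $F$ is that of [6]. The printed statement also permits bounded positive conditions, although its notion of continuity says nothing about lists of bounded length.

Let $F$ equal $1$ on one-entry lists whose entry is at least $1/2$, and $0$ on all other lists. This $F$ is continuous in the sense of [6]. In the previous model, $z=x$ is a positive closure type. But $F(\mu\wedge(x=x):z:z=x)$ is again $\mathbf 1[\mu\ge1/2]$. Requiring $J$-continuity closes this gap, and the arithmetic mean satisfies it for every $J$.

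Finally, Corollary 12.20 of [6], which allows all admissible functions in case (B), also fails as printed. Let $F$ equal $1$ on lists of even length with one entry $0$ and all others $1$, and $0$ elsewhere. This $F$ is admissible. On the directed path with $n$ vertices, apply it to "$y$ has a predecessor", with $y$ ranging over the unique base $0$-type. The value alternates with $n$. Part (b) of our corollary is a valid substitute for maxima and minima.
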